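\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbf R}
\newcommand{\Pp}{\mathbf P}
\newcommand{\Span}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title{The Possible Numbers of Real Lines in a Schubert Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sottile proved that all solutions of a Schubert problem of lines in
projective space can be real. We study which other numbers of real
solutions occur when every condition is real. For every such problem,
these numbers form an arithmetic progression with difference two, and we
bound its first term independently of the number of conditions of
codimension one. If at most four conditions have higher codimension, or
if enough conditions have codimension one, then parity is the only
restriction. The main tool is a construction of intersections which
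have a single real point on the union of all Schubert varieties of
complementary dimension.
\end{abstract}

\maketitle

\section{Introduction}

An enumerative problem has one answer over the complex numbers and a set
of answers over the reals. Fulton~\cite{Fulton} asked for the largest
element of this set. Sottile~\cite[Theorem C]{S1} found it for Schubert
problems of lines: all solutions can be real. Vakil~\cite{Vakil}
extended this to every Grassmannian. Eremenko and Gabrielov~\cite{EG1}
and Mukhin, Tarasov, and Varchenko~\cite{MTV} showed that real
osculating flags give explicit instances.

The rest of the set is less well understood. It can have gaps and
nontrivial lower bounds: one problem of $4$-planes in $\R^8$ has $2$ or
$6$ real solutions, but never $0$ or $4$~\cite{Secant}. Feh\'er and
Matszangosz~\cite{FM} determined the whole set for a family of problems
on four subspaces of half dimension, and Matszangosz~\cite{Mat} gave
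cohomological lower bounds for further problems. Instances without real
solutions arise in pole placement~\cite{RS,EG2}, where the conditions
may come in complex conjugate pairs. Here each condition is real, and
the objects counted are lines.
\medskip

Let $V=\R^{n+1}$, and regard lines in $\Pp^n$ as $2$-planes. If
$K\subset V$ has codimension $\alpha+1$, the lines meeting $K$ form a
Schubert variety $\Omega_K$ of codimension $\alpha$. A {\em Schubert
problem of lines} is a list
$$
n-1\geq\alpha_1\geq\cdots\geq\alpha_r\geq1,\qquad
\alpha_1+\cdots+\alpha_r=2n-2 .
$$
Arbitrary Schubert conditions on lines reduce to this case by passing to
a subspace~\cite[\S3.1]{S1}. Let $N$ be the number of complex solutions.
Call $\rho$ {\em attainable} if there are real $K_1,\ldots,K_r$ whose
Schubert varieties meet transversally in $N$ points, exactly $\rho$ of
them real. Then $\rho\equiv N\pmod 2$. Let $\mu$ be the least attainable
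number. Sottile's theorem says that $N$ is attainable. In \S4 we extend
it as follows.
\medskip

\noindent{\bf Theorem A.} {\em For every Schubert problem of lines, the
attainable numbers are exactly $\mu,\mu+2,\ldots,N$.}
\medskip

Let $k$ be the number of $\alpha_i$ exceeding $1$, and let $m=r-k$. Our
main result determines $\mu$ for two classes of problems.
\medskip

\noindent{\bf Theorem B.} {\em Suppose that either
\begin{enumerate}
\item $k\leq4$, or
\item $m\geq P-1$, where $P$ is the least power of two with $P\geq n$.
\end{enumerate}
Then every $\rho$ with $0\leq\rho\leq N$ and $\rho\equiv N\pmod2$ is
attainable.}
\medskip

Part 1 allows four arbitrary conditions and any number of hypersurface
conditions. For example, of the nine lines in $\Pp^6$ meeting four real
$3$-planes and two real $4$-planes, any odd number can be real. Part 2
allows arbitrarily many conditions of higher codimension. For the
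remaining problems we do not determine $\mu$, but we prove a bound.
\medskip

\noindent{\bf Theorem C.} {\em For every Schubert problem of lines,
$\mu\leq\prod_{i=4}^k(\alpha_i+1)$.}
\medskip

Thus, if the conditions of higher codimension are fixed and $n$ grows,
only boundedly many of the exponentially many values allowed by parity
can fail to occur.

The proof of Theorem A is a wall-crossing argument. Ranestad, Seigal,
and Wang~\cite{RSW} used one for general linear sections of a smooth
variety, and another appears in~\cite{Quintic} for lines on quintic
threefolds. For Theorems B and C we need instances with very few real
solutions. Nonsingular bilinear maps, such as Milgram's~\cite{Milgram},
are the classical source of linear sections without real points, but
their equations are not Schubert conditions.

We begin instead with an idea of Sottile~\cite{S1,S2}: impose the
conditions one at a time, each close to a position in which it cuts
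Schubert varieties into smaller ones. He keeps the solutions separate,
so that they stay real. We make all the real solutions collide at one
point, where they can be cancelled in pairs. A residual multiplicity of
one or two at that point records the parity and allows the next
cancellation.

\section{Preliminaries}

\subsection{Instances}\label{sec:instances}
An {\em instance} is a list of linear maps $\phi_i:V\to W_i$ with
$\dim W_i=\alpha_i+1$. We set $K_i=\ker\phi_i$. A {\em solution} is a
$2$-plane $U$ together with one-dimensional subspaces $L_i\subset U$
such that $\phi_i(L_i)=0$. This is a square system of equations on a
smooth projective variety. A solution is nondegenerate exactly when the
$\Omega_{K_i}$ have the expected codimensions, are smooth at $U$, and
meet transversally there.

A general instance has $N$ solutions, all nondegenerate. Suppose a real
instance has exactly $\rho$ real solutions and these are nondegenerate.
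By compactness and the implicit function theorem, the same holds for all
nearby real instances. Hence $\rho$ is attainable, whatever the non-real
solutions may be.

\subsection{Reduced problems}\label{sec:reduced}
Following~\cite{BMS}, call a problem {\em reduced} if
$\alpha_i+\alpha_j\leq n-1$ for all $i\neq j$. If
$\alpha_i+\alpha_j\geq n$, then general real $K_i$ and $K_j$ intersect
trivially and lie in a real hyperplane $V'$, which contains every
solution. Intersecting the other subspaces with $V'$ gives an instance
of the problem with $n,\alpha_i,\alpha_j$ each lowered by one. Conditions
of codimension zero are dropped. Every general instance of the smaller
problem arises in this way, so the two problems have the same attainable
numbers. This operation does not increase $k$. A reduced problem with
$n>1$ has $r\geq4$.

\subsection{A family of Schubert varieties}
We work in a larger space with basis $e,e',f_1,\ldots,f_{2n}$, and take
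$V=\Span{e,e',f_1,\ldots,f_{n-1}}$. Conditions constructed in the larger
space are restricted to $V$ at the end. Put $p=\Span{e,e'}$. Near $p$ we
use the chart
$$
U=\Span{e+\eta,\ e'+\xi},\qquad
\xi=\sum\xi_lf_l,\quad \eta=\sum\eta_lf_l .
$$
A linear form in the Pl\"ucker coordinates becomes a function on this
chart by evaluation on $(e+\eta)\wedge(e'+\xi)$. The forms defining
Schubert hypersurfaces are the decomposable ones, $\phi_1\wedge\phi_2$.

For $a\geq b\geq0$, let
$$
X_{a,b}=\{U\subset\Span{e,e',f_1,\ldots,f_a}\ :\
U\cap\Span{e,f_1,\ldots,f_b}\neq0\}.
$$
This Schubert variety has dimension $a+b$. In the chart it is the
coordinate subspace on which $\xi_l=0$ for $l>a$ and $\eta_l=0$ for
$l>b$.

Fix $c\geq c'\geq1$, the codimensions of the first two conditions to be
imposed. For $g\geq c$, set
$$
I_g=\{a\ :\ \max(c,\lceil g/2\rceil)\leq a\leq g\}.
$$
Let $K_1=\Span{e',f_{c+1},\ldots,f_{2n}}$. Then
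\begin{equation}\label{eq:miss}
\text{no $2$-plane in $\Span{e,f_1,\ldots,f_c}$ lies in $\Omega_{K_1}$.}
\end{equation}
Let $u_0,\ldots,u_{c'}$ be a basis of $\R^{c'+1}$. Define $K_2$ to be the
kernel of the map $\phi$ given by
$$
\phi(e)=\phi(e')=u_0,\qquad \phi(f_{c+l})=u_l,\quad
\phi(f_l)=u_{c'+1-l}\quad(1\leq l\leq c'),
$$
and vanishing on the other basis vectors.

\subsection{Lemma}\label{lem:start}
{\em Let $g=c+c'$ and $a\in I_g$. Then
$\Omega_{K_1}\cap\Omega_{K_2}$ meets $X_{a,g-a}$ only at $p$, and the
intersection is transverse.}
\medskip

\noindent{\bf Proof:}
Put $i=a-c$. A point of $\Omega_{K_1}\cap X_{a,g-a}$ is spanned by
vectors $x\in\Span{e',f_{c+1},\ldots,f_a}$ and
$y\in\Span{e,f_1,\ldots,f_{c'-i}}$. The map $\phi$ sends these two spaces
isomorphically to $\Span{u_0,\ldots,u_i}$ and
$\Span{u_0,u_{i+1},\ldots,u_{c'}}$. So $\phi(x)$ and $\phi(y)$ are
proportional only when $\Span{x,y}=p$. The linearized equations at $p$
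are $\xi_1=\cdots=\xi_c=0$ and $\phi(\xi)=\phi(\eta)$. On $X_{a,g-a}$
they force $\xi=\eta=0$. \qed

\subsection{Centred intersections}
Let $Y$ be an intersection of real Schubert varieties $\Omega_K$ whose
codimensions sum to $g>c+c'$. We assume that $\Omega_{K_1}$ is one of
them, and that $\dim(K\cap p)=1$ for each of them. Suppose another of
them is a hypersurface, with equation $H=\phi_1\wedge\phi_2$. Write
$Y=M\cap\{H=0\}$, where $M$ is the intersection of all but this
hypersurface. We call $Y$ {\em centred} if the following four conditions
hold.

\begin{enumerate}
\item[(C1)] $M$ meets $X_{a,g-1-a}$ transversally at $p$ for every
$a\in I_{g-1}$.
\end{enumerate}
It follows that, for $a\in I_g$, the germ $C_a$ of $M\cap X_{a,g-a}$ at
$p$ is a smooth curve. Its tangent vector $v_a$ satisfies
\begin{equation}\label{eq:tangent}
\eta_{g-a}(v_a)\neq0\ \text{ if }a<g,\qquad
\xi_a(v_a)\neq0\ \text{ if }a>\min I_g .
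\end{equation}
\begin{enumerate}
\item[(C2)] For $a\in I_g$, the only real point of $Y\cap X_{a,g-a}$ is
$p$. The order $m_a$ of $H$ on $C_a$ is $1$ or $2$, and we call $a$
{\em simple} or {\em double} accordingly. If $a$ is double, the leading
coefficient of $H$ on $C_a$ is positive. Neither $c$ nor $g$ is double.
\item[(C3)] As $\psi$ ranges over the real linear forms vanishing on
$p$, the derivatives $d(\psi\wedge\phi_2)(v_a)$, for $a$ double, take
arbitrary prescribed values.
\item[(C4)] If $g=2a-1$ and $a\in I_g$ is double, then $dH$ is nonzero on
$T_p(M\cap X_{a,a})$.
\end{enumerate}
We impose nothing on the other real points of $M$, or on the non-real
points of $Y$. Since $\phi_2$ will always be nonzero on $p$, we include
this in the definition. There is then a form $\dot H=\psi\wedge\phi_2$
with $\dot H(p)=1$. Note that adding any $\psi\wedge\phi_2$ to $H$ keeps
it decomposable.

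For the intersection in Lemma~\ref{lem:start}, we call every $a\in I_g$
simple and put $m_a=1$. In all cases we put $m_a=0$ for $a\notin I_g$.

\section{Main Results}

In \S5 we prove that a hypersurface condition can always be added.
\medskip

\noindent{\bf Theorem D.} {\em Let $Y$ be centred, or the intersection of
Lemma~\ref{lem:start}, with total codimension $g<2n$. Then there is a
centred intersection $Y'$ with conditions of the same codimensions and
one further hypersurface condition. Its multiplicities satisfy
$m'_a\equiv m_{a-1}+m_a\pmod2$ for $a\in I_{g+1}$.}
\medskip

In \S6 we finish the construction with two conditions of higher
codimension.
\medskip

\noindent{\bf Theorem E.} {\em Let $\alpha\geq\beta\geq1$, with
$\alpha+\beta<n-1$ and $c+\beta\leq n-1$. Let $Y$ be centred, with total
codimension $g=2n-2-\alpha-\beta$. After a small change of its
hypersurface $H$, there are real $K,K'\subset V$ of codimensions
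$\alpha+1$ and $\beta+1$ such that the resulting instance in $V$ has at
most one real solution. This solution, if present, is nondegenerate.}

\subsection{Proof of Theorem B, part 1}
By Theorem A it suffices to show that $\mu\leq1$. We may assume that the
problem is reduced and $n>1$.

If $r=4$, then every $\alpha_i$ equals $(n-1)/2$. Write
$V=\R^d\oplus\R^d$. Take the two summands, the diagonal, and the graph of
a matrix with distinct eigenvalues different from $0$ and $1$. The
solutions are nondegenerate and correspond to the eigenlines of this
matrix (see~\cite{FM}). Choose a matrix with at most one real
eigenvalue.

If $r\geq5$, then $\alpha_3+\alpha_4<n-1$. Apply Lemma~\ref{lem:start}
with $(c,c')=(\alpha_1,\alpha_2)$, then Theorem D $r-4$ times, and then
Theorem E with $(\alpha,\beta)=(\alpha_3,\alpha_4)$. \qed

\subsection{Lemma}\label{lem:bound}
{\em Construct $Y$ by Lemma~\ref{lem:start} and Theorem D from two of the
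conditions of a Schubert problem and any number of its other
hypersurface conditions. Let $g$ be its total codimension. In the
Grassmannian of $V$, write the product of the classes of the remaining
conditions as $\sum_a c_a[X_{a,g-a}]$, where $g/2\leq a\leq\min(g,n-1)$.
Then}
$$
\mu\leq\sum_{a\ \mathrm{simple}}c_a .
$$

\noindent{\bf Proof:}
If there are double indices, replace $H$ by $H+\eps\dot H$, where
$\dot H(p)=1$ and $\eps>0$ is small. By (C2), $Y\cap X_{a,g-a}$ now has
no real point if $a$ is double, and one transverse real point if $a$ is
simple.

Let $h=\min I_g$. The varieties $X_{a,g-a}$ with $a\in I_g$ and $a<n$ are
Schubert varieties for the flag defined by the ordered basis
$$
e,\ f_1,\ldots,f_h,\ e',\ f_{h+1},\ldots,f_{n-1}.
$$
The other $g$-dimensional Schubert varieties of this flag miss $Y$,
by~\eqref{eq:miss}.

Let $R$ be a general real intersection of the remaining conditions. It
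misses the Schubert varieties of codimension greater than $g$ for the
opposite flag. The limit of $R$ under a suitable real diagonal
one-parameter group is therefore supported on the $g$-dimensional
Schubert varieties of our flag. Since their classes are independent,
their multiplicities in the limit are the $c_a$.

The real points of $Y$ on this limit cycle are isolated, and their
intersection multiplicities sum to $\sum_{a\text{ simple}}c_a$. By
compactness and conservation of number, this sum bounds the number of
real solutions of any general instance close enough to the limit. \qed

\subsection{Proof of Theorem C}
By part 1 of Theorem B we may assume $k\geq5$. Apply
Lemma~\ref{lem:bound} to $\alpha_1,\alpha_2$ and all the hypersurface
conditions. By Pieri's formula, the product of a Schubert class with
$[\Omega_{K_i}]$ is a sum of at most $\alpha_i+1$ Schubert classes. Hence
$\sum c_a\leq\prod_{i=4}^k(\alpha_i+1)$. \qed

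\subsection{Proof of Theorem B, part 2}
Again assume $k\geq5$, so that $n\geq6$ and $m\geq7$. Construct $Y$ from
the $m$ hypersurface conditions, with $c=c'=1$. The recursion in
Theorem~D is the recursion for ballot numbers, so
$$
m_a\equiv\binom ma-\binom m{a+1}\equiv\binom{m+1}{a+1}\pmod2 .
$$
For the indices in Lemma~\ref{lem:bound} we have
$$
(m+1)/2<a+1\leq n\leq P\leq m+1<2P .
$$
If $a+1<P$ and $m_a$ is odd, then Lucas's theorem gives
$a+1\leq m+1-P<(m+1)/2$, a contradiction. So only $a=n-1$ can contribute
to the bound. Pieri's formula gives $c_{n-1}=1$, and hence $\mu\leq1$.
\qed

\section{Crossing the Walls}

We prove Theorem A. We may assume that the problem is reduced and
$N\geq2$. Let $\mathcal P$ be the complex vector space of instances, and
let $\mathcal I$ be the variety of instances with a solution,
$(\phi,U,L_1,\ldots,L_r)$. It is a vector bundle over the variety of
tuples $(U,L_1,\ldots,L_r)$. Thus $\mathcal I$ is smooth and
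irreducible, and the projection $\pi:\mathcal I\to\mathcal P$ is proper
and generically finite.

Let $x_i$ span $L_i$. A first-order variation of $x_i$ has the form
$\theta(x_i)+y_i$, with $\theta\in\operatorname{Hom}(U,V)$ and
$y_i\in U$; here all spaces are complexified. Hence $\pi$ is ramified at
a point exactly when there are $\lambda_i\in W_i^*$, not all zero, such
that
\begin{equation}\label{eq:conormal}
\lambda_i\phi_i|_U=0\ \text{ for all }i,\qquad
\sum_i x_i\otimes\lambda_i\phi_i=0 .
\end{equation}
In that case the image of $d\pi$ is annihilated by the nonzero covector
\begin{equation}\label{eq:covector}
\dot\phi\longmapsto\sum_i\lambda_i(\dot\phi_i(x_i)).
\end{equation}

\subsection{Lemma}\label{lem:span}
{\em Outside a subvariety of codimension at least two in $\mathcal I$,
every nonzero solution of~\eqref{eq:conormal} has the property that the
$x_i$ with $\lambda_i\neq0$ span $U$.}
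\medskip

\noindent{\bf Proof:}
We discard three loci. The first is the locus where $L_i=L_j$ for more
than one pair of indices, which has codimension two. The second is the
locus where some $\phi_i$ is not surjective, which has codimension
$n-\alpha_i\geq2$.

For the third, let $A_i\subset(V/U)^*$ consist of the forms
$\lambda\phi_i$ which vanish on $U$. At a general point of the
irreducible divisor $L_i=L_j$, the spaces $A_i$ and $A_j$ are general, of
dimensions $\alpha_i$ and $\alpha_j$. They intersect trivially, since
$\alpha_i+\alpha_j\leq n-1$. Discard the proper subvariety of this
divisor where they do not.

At a remaining point, suppose that the $x_i$ with $\lambda_i\neq0$ are
all proportional. There are then at most two such indices. If there is
one, \eqref{eq:conormal} contradicts the surjectivity of $\phi_i$. If
there are two, it gives a nonzero element of $A_i\cap A_j$. \qed

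\subsection{Proof of Theorem A}
Let $\Delta$ be a hypersurface component of the branch locus of $\pi$,
and let $\phi\in\Delta$ be general. As $\pi^{-1}(\Delta)$ has pure
codimension one, the fibre over $\phi$ is finite. It avoids the
subvariety of Lemma~\ref{lem:span}. By generic smoothness, the image of
$d\pi$ contains $T_\phi\Delta$ at every point of the fibre.

At a ramified point of the fibre, \eqref{eq:covector} is therefore the
conormal vector of $\Delta$. This vector determines each $L_i$ with
$\lambda_i\neq0$, so it determines $U$ by Lemma~\ref{lem:span}. Since the
fibre is finite, $L_i=U\cap K_i$ for every $i$. Thus the fibre contains
only one ramified point.

By~\cite[Theorem C]{S1}, there is an open set of real instances with $N$
real solutions. There is also one with $\mu$ real solutions. A general
real segment joining these sets avoids any given subvariety of
codimension two, so it meets the branch locus transversally at points of
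the kind just considered.

At a crossing, the unique ramified point is real. The inverse image of
the segment is a smooth real curve there, and in a suitable local
coordinate $\pi$ is $z\mapsto\pm z^d$. The number of real solutions
therefore changes by $0$ or $\pm2$. Hence it takes each of the values
$\mu,\mu+2,\ldots,N$. \qed

\section{Construction of Centred Intersections}

We prove Theorem D. We first perturb $Y$ and find a suitable equation on
each $X_{a,g+1-a}$ separately. We then approximate all these equations by
one Schubert hypersurface. The data $M,H$ are used only when some index
is double, so the argument also applies to the intersection of
Lemma~\ref{lem:start}.

Put $h=\min I_g$ and $j=g-h$, so that $1\leq j\leq h$. Throughout this
section $b=g+1-a$. The set $I_{g+1}$ consists of $h+1,\ldots,g+1$,
together with $h$ if $h>j$. In the latter case, $h=c$ or $h=j+1$.

\subsection{Degenerate equations}\label{sec:degenerate}
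A point of $X_{a,b}$ is spanned by vectors $y,x$ with
$y\in\Span{e,f_1,\ldots,f_b}$. For $h<a\leq g$, the Pl\"ucker form
$\xi_a\eta_b$ has the value $f_a^*(x)f_b^*(y)$ there. Its zero set on
$X_{a,b}$ is thus $X_{a-1,b}\cup X_{a,b-1}$. The zero set of $\xi_{g+1}$
on $X_{g+1,0}$ is $X_{g,0}$.

If $h>j$, the zero set of $\eta_{j+1}$ on $X_{h,j+1}$ consists of
$X_{h,j}$ and of planes contained in $\Span{e,f_1,\ldots,f_h}$. These
planes lie in $X_{h,j}$ if $h=j+1$, and miss $Y$ if $h=c$,
by~\eqref{eq:miss}.

In all three cases, $p$ is the only real zero of the form on
$Y\cap X_{a,b}$. By compactness, after a small perturbation of the form
and of $Y$, we need only look for real zeros near $p$.

\subsection{Perturbing $Y$}
For $h<a\leq g$, call $(m_{a-1},m_a)$ the {\em type} of $a$. If $a$ has
type $(1,1)$, then $Y\cap X_{a,b}$ is a smooth curve at $p$, and its
tangent vector $w_a$ has $\xi_a(w_a)\neq0$. Choose a linear function
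\begin{equation}\label{eq:ell}
\ell=\eta_j+\sum_{a=h+1}^g\ell_a\xi_a
\end{equation}
such that $\ell(v_a)\neq0$ for each double $a$, and $\ell(w_a)=0$ for
each $a$ of type $(1,1)$. This is possible by~\eqref{eq:tangent}: the
requirement for $a=h$ holds automatically, and each later index imposes
at most one requirement, which can be met by choosing $\ell_a$.

By (C3), there is $\dot H=\psi\wedge\phi_2$, vanishing at $p$, with
$$
d\dot H(v_a)=-\ell(v_a)\qquad\text{for each double }a.
$$
Put $H_\eps=H+\eps\dot H$ and $Y_\eps=M\cap\{H_\eps=0\}$. If there is no
double index, put $Y_\eps=Y$. For small $\eps>0$, $Y_\eps$ is transverse
at $p$ to every $X_{a,g-a}$ with $a\in I_g$. Hence, for $a\in I_{g+1}$,
the intersection
$$
\Gamma_a=Y_\eps\cap X_{a,b}
$$
is a smooth curve at $p$. Let $w_a(\eps)$ be its tangent vector.

For type $(1,1)$, we may take $w_a(\eps)$ analytic at $\eps=0$. For type
$(2,2)$, the surface $M\cap X_{a,b}$ has tangent plane
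$\Span{v_{a-1},v_a}$, on which $dH_\eps=-\eps\ell$. So we may take
$w_a(\eps)$ constant, with $\ell(w_a)=0$ and $\xi_a(w_a)\neq0$. Adjusting
the coefficients $\ell_a$ in increasing order of $a$, we obtain
$\ell^\eps=\ell+O(\eps)$, of the form~\eqref{eq:ell} and analytic in
$\eps$, such that
$$
\ell^\eps(w_a(\eps))=0\qquad\text{for each $a$ of type $(1,1)$ or
$(2,2)$.}
$$

Define Pl\"ucker forms $G_a$ on $X_{a,b}$ by
\begin{align*}
G_a&=t_a\xi_a\eta_b+\eps\ell^\eps &&(h<a\leq g),\\
G_{g+1}&=\xi_{g+1}+\eps\ell^\eps,\\
G_h&=t_h\eta_{j+1}+\eps\eta_j &&(\text{if }h>j).
\end{align*}

\subsection{Lemma}\label{lem:model}
{\em For small $\eps>0$, there are nonzero real $t_a$ with the following
properties. For each $a\in I_{g+1}$, the only real zero of $G_a$ on
$\Gamma_a$ is $p$. Its order $m'_a$ is $1$ or $2$, and
$m'_a\equiv m_{a-1}+m_a\pmod2$. If $m'_a=2$, the leading coefficient is
positive.}
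\medskip

\noindent{\bf Proof:}
Each $t_a$ will have a nonzero limit as $\eps\to0$. By
\S\ref{sec:degenerate}, it suffices to argue in a neighbourhood of $p$
which is independent of $\eps$. When $\Gamma_a$ is smooth at $p$ also for
$\eps=0$, let $u$ be a local parameter on it, analytic in $\eps$.
\smallskip

{\em Type $(1,1)$.} At $\eps=0$, the function $\xi_a\eta_b$ has order
two. Choose the sign of $t_a$ to make the leading coefficient positive.
By the choice of $\ell^\eps$, the quotient $G_a/u^2$ is analytic in
$(u,\eps)$. It is positive near $(0,0)$.
\smallskip

{\em Types $(1,2)$ and $(2,1)$.} At $\eps=0$ the curve is smooth, and we
may take its tangent vector to be $v=v_{a-1}$ or $v_a$, whichever belongs
to the double index. On this curve $\xi_a\eta_b=\kappa u^3+\cdots$ with
$\kappa\neq0$. Therefore
$$
G_a/u=t_a\kappa u^2+\eps\ell(v)+O(|u|^3+\eps|u|+\eps^2).
$$
Choose $t_a$ so that $t_a\kappa$ and $\ell(v)$ have the same sign. For
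small $\eps>0$, this quotient has no real zero near $u=0$.
\smallskip

{\em Type $(2,2)$.} By (C1), $\xi_a$ and $\eta_b$ are local coordinates
on the surface $S=M\cap X_{a,b}$. By (C2),
$$
H|_S=q_1\xi_a^2+q_2\xi_a\eta_b+q_3\eta_b^2+\cdots,\qquad q_1,q_3>0 .
$$
Choose $t_a\neq0$ with $(q_2+t_a)^2<4q_1q_3$. On $T_pS$, the forms $\ell$
and $\ell^\eps$ have the same kernel, so $\ell^\eps=\kappa_\eps\ell$
there, with $\kappa_\eps\to1$. Hence $\kappa_\eps H_\eps+G_a$ has a
critical point at $p$ on $S$, and its Hessian is positive definite,
uniformly for small $\eps$. Its restriction to $\Gamma_a$ is $G_a$.
\smallskip

{\em The ends.} If $a=g+1$, or if $a=h>j$ and $h$ is simple, the zero at
$p$ is already simple at $\eps=0$. In the second case take $t_h=1$.

Finally, suppose that $h>j$ and $h$ is double. Then $h\neq c$, so $h=j+1$
and $g=2h-1$. By (C1), $\eta_h$ and $\eta_j$ are local coordinates on
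$S=M\cap X_{h,h}$, and $C_h$ is the axis $\eta_h=0$. Since
$\ell(v_h)=\eta_j(v_h)$, we may define $t_h$ by the identity
$$
dH_\eps=-t_h\,d\eta_h-\eps\,d\eta_j\qquad\text{on }T_pS .
$$
By (C4), $t_h$ has a nonzero limit. So $\Gamma_h$ is smooth at $p$ also
for $\eps=0$, with tangent vector $v_h$. The function $H_\eps+G_h$ has a
critical point at $p$ on $S$. At $\eps=0$ it agrees with $H$ on $C_h$, so
its Hessian is positive on $v_h$. Thus on $\Gamma_h$ the quotient
$G_h/u^2$ is analytic and positive near $(0,0)$. \qed

\subsection{Proof of Theorem D}
Fix $\eps$ and the $t_a$ as in Lemma~\ref{lem:model}, and put $t_h=0$ if
$h=j$. From now on, $\ell_a$ denotes a coefficient of $\ell^\eps$, and
$w_a=w_a(\eps)$. For small $\delta>0$, define
$$
A=\sum_{a=h+1}^g\delta^{h+1-a}t_af_a^*,\qquad
B=\sum_{l=1}^j\delta^{j-l}f_l^*+\frac{t_h}{\eps}f_{j+1}^*,\qquad
L=\eps\sum_{a=h+1}^g\ell_af_a^*+f_{g+1}^*,
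$$
and set
$$
\phi_1'=B-\delta^{-1}L,\qquad
\phi_2'=\delta e^*+\eps e'^*+A,\qquad H'=\phi_1'\wedge\phi_2' .
$$
For $a\in I_{g+1}$ we have $b\leq h$, so $A(\eta)=L(\eta)=0$ on
$X_{a,b}$. On this variety, therefore,
$$
H'=B(\eta)\bigl(\eps+A(\xi)\bigr)+L(\xi)-\delta B(\xi).
$$
For $l\leq j$ and $l'>h$, the coefficient of $\eta_l\xi_{l'}$ is
$t_{l'}\delta^{g+1-l-l'}$. It follows that $H'|_{X_{a,b}}\to G_a$ as
$\delta\to0$.

We next restore the equations $dH'(w_a)=0$ for those $a$ with $m'_a=2$.
Use the unknown $\ell_a$ if $a>h$, and $t_h$ if $a=h$. The equations are
affine-linear in these unknowns. At $\delta=0$ their matrix is
triangular, with diagonal entries $\eps\xi_a(w_a)$ and
$\eta_{j+1}(w_h)$. These are nonzero by the transversality of $Y_\eps$.
So the equations can be restored by changes of size $O(\delta)$.

After these changes, $H'$ still converges to $G_a$ on the fixed set
$\Gamma_a$, and it vanishes at $p$ to order at least $m_a'$. Divide by
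the $m'_a$-th power of a local parameter near $p$, and use compactness
elsewhere. For small $\delta$, this shows that $H'$ has all the
properties of $G_a$ stated in Lemma~\ref{lem:model}.

Put $M'=Y_\eps$ and $Y'=M'\cap\{H'=0\}$. We have proved (C1), (C2), and
the congruence for $m'_a$. Also $\phi_1'$ vanishes on $p$ and $\phi_2'$
does not.

For (C3), if $\psi$ vanishes on $p$, then
$d(\psi\wedge\phi_2')=\psi(\eps\eta-\delta\xi)$. For a new double index
$a$, the vector $\eps\eta(w_a)-\delta\xi(w_a)$ lies in
$\Span{f_1,\ldots,f_a}$. If $a>h$, its $f_a$-coordinate is
$-\delta\xi_a(w_a)\neq0$. If $a=h$, then $h=j+1$, and this coordinate is
$\eps\eta_h(w_h)+O(\delta)\neq0$. So these vectors are independent, which
proves (C3).

For (C4), suppose that $g+1=2a-1$ and $m'_a=2$. Then $a>c$, so $h=j=a-1$.
Before the adjustment we had $\eta_j(w_a)+\ell_a\xi_a(w_a)=0$ and
$\eta_j(w_a)\neq0$. Hence $\ell_a$ has a nonzero limit as $\delta\to0$.
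By transversality, $T_p(M'\cap X_{a,a})$ contains a vector $w$ with
$\eta_a(w)=1$, and $w$ does not depend on $\delta$. Then
$$
dH'(w)=\phi_1'\bigl(\eps\eta(w)-\delta\xi(w)\bigr)
=-\eps^2\ell_a/\delta+O(1),
$$
which is nonzero for small $\delta$. \qed

\section{The Last Two Conditions}

We prove Theorem E. Put $a_0=n-1-\beta$ and $J=\{a_0,\ldots,n-1\}$. The
hypotheses give $J\subset I_g$ and $g>n-1$. Let
$K=\Span{e,f_1,\ldots,f_{g-a_0}}$. This has codimension $\alpha+1$ in
$V$, and its Schubert variety in the Grassmannian of $V$ is
$X=X_{n-1,g-a_0}$.

\subsection{A degeneration}\label{sec:limit}
For $a\in J$ and small $\delta>0$, set
$$
\theta_a=f_{g-a}^*+\tau_af_a^*,\qquad \tau_{a_0}=1,\qquad
\tau_a=\pm\delta^{a_0-a}\quad(a>a_0).
$$
The signs will be chosen below. Let $K'\subset V$ be the common kernel of
these $\beta+1$ independent forms.

Write a point of $X$ as $\Span{y,x}$ with $y\in K$. For $a'<a$, the form
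$\tau_a^{-1}\theta_{a'}\wedge\theta_a$ converges on $X$ to a nonzero
multiple of $f_{g-a'}^*(y)f_a^*(x)$ as $\delta\to0$. The common zero set
of these limits is $\bigcup_{a\in J}X_{a,g-a}$. By Pieri's formula and
the independence of Schubert classes, the cycle $X\cap\Omega_{K'}$
converges to $\sum_{a\in J}X_{a,g-a}$.

Now apply (C2), compactness, and conservation of number. There is a fixed
complex neighbourhood of $p$ with the following property. For small
$\delta$, and after sufficiently small further changes of $H$ and $K'$,
it contains every real solution, and it contains exactly
\begin{equation}\label{eq:count}
\sum_{a\in J}m_a
\end{equation}
solutions, counted with multiplicity. We shall exhibit that many
nondegenerate solutions near $p$, at most one of them real.

\subsection{The branches through $p$}
By (C1), the germ $Z=M\cap X$ at $p$ is smooth of dimension $\beta+1$.
The vector $(e+\eta)+s(e'+\xi)$, where $s\in\Pp^1$, lies in $K'$ when
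\begin{equation}\label{eq:pencil}
\theta_a(\eta)+s\,\theta_a(\xi)=0\qquad(a\in J).
\end{equation}

Fix $a\in J$ and substitute $s=\sigma/\tau_a$, with $\sigma\neq0$. After
rescaling, the equations indexed by $a'\neq a$ are analytic at
$\delta=0$. There they become $\eta_{g-a'}=0$ for $a'<a$ and $\xi_{a'}=0$
for $a'>a$. So they define a smooth curve in $Z$ through $p$, depending
analytically on $(\sigma,\delta)$ and equal to $C_a$ at $\delta=0$.

Divide the remaining equation by a parameter on this curve.
By~\eqref{eq:tangent}, at $p$ and $\delta=0$ the result has a simple real
root $\sigma\neq0$, which is finite if $a>a_0$. The implicit function
theorem now gives a smooth real branch $\widetilde C_a$ of
$Z\cap\Omega_{K'}$ through $p$, converging analytically to $C_a$ as
$\delta\to0$. Let $\tilde v_a$ be its tangent vector and $s_a$ its value
of $s$ at $p$.

For small $\delta$ the $s_a$ are distinct. They tend to $0$ for $a>a_0$,
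while $s_{a_0}$ stays away from $0$. Choose the signs of the $\tau_a$ so
that, for $a>a_0$, the value $s_a$ is negative if $a$ is simple and
positive if $a$ is double. The values belonging to double indices are
then consecutive on the circle $\Pp^1(\R)$. After a real projective
change of $s$, we may assume that all $s_a$ are finite and that
\begin{equation}\label{eq:order}
s_a<s_{a'}\qquad\text{whenever $a$ is simple and $a'$ is double.}
\end{equation}

By (C3), we can change $H$ by an amount tending to zero with $\delta$,
keeping $H(p)=0$, so that $dH(\tilde v_a)=0$ for each double $a\in J$.
For small $\delta$, the quadratic coefficient of $H$ on $\widetilde C_a$
is then positive for double $a$, and $\pi_a=dH(\tilde v_a)$ is nonzero
for simple $a$. Fix such a $\delta$.

\subsection{Proof of Theorem E}
The linearization of~\eqref{eq:pencil} on $T_pZ$ is a square matrix
pencil. At $\delta=0$, the rescaled pencil above is singular for only one
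nonzero value of $\sigma$, so the determinant is not identically zero.
The pencil has the $\beta+1$ distinct eigenvalues $s_a$, with
eigenvectors $\tilde v_a$. It can therefore be diagonalized over $\R$.
Take real coordinates $z_a$ on $Z$ dual to the $\tilde v_a$.

Changing the values of the $\theta_a$ on $e$ and $e'$ adds arbitrary
affine functions of $s$ to~\eqref{eq:pencil}. We also replace $H$ by
$H+\eps\dot H$, where $\dot H(p)=1$. For any real constants $\gamma_a$,
we thus obtain instances whose equations near $p$ are
\begin{equation}\label{eq:system}
\begin{aligned}
(s-s_a)z_a+O(|z|^2)&=\eps\gamma_a\qquad(a\in J),\\
\eps+\sum_{a\text{ simple}}\pi_az_a+O(|z|^2+\eps|z|)&=0 .
\end{aligned}
\end{equation}

Let $q$ be the number of simple indices in $J$. Choose a real monic
polynomial $F$ of degree $q$ with distinct roots, at most one of them
real. Take that real root, if there is one, smaller than every $s_a$. Put
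$\gamma_a=0$ for double $a$. For simple $a$, define $\gamma_a$ by the
partial fraction expansion
$$
\Phi(s):=\frac{F(s)}{\prod_{a\text{ simple}}(s-s_a)}
=1+\sum_{a\text{ simple}}\frac{\pi_a\gamma_a}{s-s_a}.
$$
By~\eqref{eq:order}, $\Phi(s_a)>0$ for each double $a$.

First substitute $z=\eps\zeta$ in~\eqref{eq:system}, divide by $\eps$,
and let $\eps\to0$. Away from the $s_a$, the limiting system is
$\zeta_a=\gamma_a/(s-s_a)$ and $\Phi(s)=0$. Each root of $F$ therefore
gives a nondegenerate solution for small $\eps>0$. At most one of these
$q$ solutions is real.

Next fix a double index $a$, and substitute
$$
z_a=\sqrt\eps\,\zeta_a,\qquad z_l=\eps\zeta_l\quad(l\neq a),\qquad
s=s_a+\sqrt\eps\,\sigma .
$$
After division by $\eps$, the limiting system has the form
\begin{gather*}
(s_a-s_l)\zeta_l+\kappa_l\zeta_a^2=\gamma_l\quad(l\neq a),\qquad
\sigma\zeta_a+\kappa_a\zeta_a^2=0,\\
1+\sum_{l\text{ simple}}\pi_l\zeta_l+\kappa\zeta_a^2=0,
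\end{gather*}
with real constants $\kappa_l$ and $\kappa$. Eliminating the $\zeta_l$
with $l\neq a$ gives
$$
\Phi(s_a)+Q_a\zeta_a^2=0,\qquad
Q_a=\kappa-\sum_{l\text{ simple}}\frac{\pi_l\kappa_l}{s_a-s_l}.
$$
On $\widetilde C_a$ we have $z_l=-\kappa_lz_a^2/(s_a-s_l)+O(z_a^3)$.
Hence $Q_a$ is the quadratic coefficient of $H$ on $\widetilde C_a$, and
it is positive. So there are two nonzero imaginary values of $\zeta_a$.
Each determines $\sigma$ and the other $\zeta_l$, and gives a
nondegenerate solution of the limiting system. These persist as two
non-real solutions for small $\eps>0$.

We have found $\sum_{a\in J}m_a$ distinct nondegenerate solutions tending
to $p$. They give distinct lines, since a line with two values of $s$
would lie in $K'$ and be degenerate. By~\eqref{eq:count} there are no
other solutions near $p$, and hence no other real solutions. \qed

\section{The Remaining Problems}

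The natural complete statement is that $\mu\leq1$ for every Schubert
problem of lines. We have neither proved nor disproved it. By Theorem~A,
it would imply that parity is always the only restriction. A
counterexample would have at least five conditions of codimension greater
than one, even after reduction.

Our argument stops at a definite point. In \S6 we cancel real solutions
on a single Schubert variety $X$, and we give up the common point $p$ in
doing so. To impose a condition of higher codimension in the middle of
the induction, one would have to cancel on all the $X_{a,b}$ of a given
dimension at once, while keeping $p$. Theorem D does this only for
hypersurfaces.

\end{document}
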